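\documentclass[letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{MainThm}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Asm}[Thm]{Assumption}
\theoremstyle{remark}
\newtheorem{Facts}[Thm]{Facts}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\poss}{poss}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\ce}{\mathfrak c^{\exists}}
\newcommand{\ca}{\mathfrak c^{\forall}}
\newcommand{\ke}{\kappa^{\exists}}
\newcommand{\ka}{\kappa^{\forall}}
\newcommand{\bB}{\mathbf B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\res}{{\restriction}}
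\newcommand{\nor}[1]{\lVert #1\rVert}

\begin{document}
\title{Slalom covers without decisiveness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ca_{f,g}$ be the least number of slaloms of width $g$ that catch every
function below $f$ everywhere, and $\ce_{f,g}$ the least number that catch
every such function infinitely often.

Under CH we force
$\ce_{f_\epsilon,g_\epsilon}=\ca_{f_\epsilon,g_\epsilon}=\kappa_\epsilon$ for
uncountably many pairs prescribed in the ground model, provided that the
intervals $[g_\epsilon(i),f_\epsilon(i))$ are almost disjoint and twelve
exponentials long. For the restrictions of one explicit pair we prove an
Easton type theorem and get continuum many values. For $f$ polynomial in a
lacunary $g$ we find a new ZFC inequality. It determines exactly when
$\ca_{f',g'}<\ce_{f,g}$ can be forced, and exactly which values can be forced on
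the generic restrictions of countably many pairs.

The proofs use lim-inf forcing whose creatures are relations between finitely
many coordinates, measured by density.
\end{abstract}
\maketitle

\section{Introduction}

In \emph{Decisive creatures and large continuum}~\cite{KS1}, Kellner and Shelah
separate $\aleph_1$ many instances of the following two cardinal
characteristics.

Let $f,g\in\omega^\omega$ and $0<g<f$. Call a sequence $S$ an
\emph{$(f,g)$-slalom} if each $S(i)$ is a subset of $f(i)$ with at most $g(i)$
elements. Then $\ca_{f,g}$ is the least size of a family of such slaloms in
which every $x\in\prod_i f(i)$ finds an $S$ with $x(i)\in S(i)$ for all $i$.
If we only ask for infinitely many $i$, we get $\ce_{f,g}$.

The main result of~\cite{KS1} is this:
\begin{quote}
Under CH, countably many pairs $(f_\epsilon,g_\epsilon)$ of very different
growth can be given any values
$\ce_{f_\epsilon,g_\epsilon}=\ca_{f_\epsilon,g_\epsilon}=\kappa_\epsilon$ with
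$\kappa_\epsilon^{\aleph_0}=\kappa_\epsilon$. One can realize $\aleph_1$ many
values, if the generic filter is allowed to choose the pairs.
\end{quote}
The same authors later obtained continuum many values~\cite{KS2}. Cardona,
Klausner and Mej\'{\i}a~\cite{CKM}, building on~\cite{FGKS}, did this for six
kinds of characteristics at once. In both papers the pairs are added
generically. For $\ca$ alone, Goldstern and Shelah~\cite{GS} handle $\aleph_1$
many prescribed pairs under a nearly sharp hypothesis, and Kellner~\cite{K}
gets continuum many values. For $\ce$ alone see Kamo and Osuga~\cite{KO}.

We take up two points raised in~\cite{KS1}: whether uncountably many pairs can
be prescribed (Section~10 there), and how far apart the pairs really have to be
(end of Section~4 there). Let $\exp_k$ be the $k$-th iterate of $x\mapsto2^x$.

\begin{MainThm}\label{thm:wide}
Assume CH. Let $(f_\epsilon,g_\epsilon)_{\epsilon\in E}$ be pairs such that
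\[
 \exp_{12}(g_\epsilon(i))\le f_\epsilon(i)\le g_\epsilon(i+1)
 \quad\text{for each $\epsilon$ and almost all }i,
\]
and such that the sets $\bigcup_i[g_\epsilon(i),f_\epsilon(i))$ are pairwise
almost disjoint. Let $\kappa_\epsilon=\kappa_\epsilon^{\aleph_0}$ be infinite
cardinals. Then a proper, $\aleph_2$-cc forcing forces
$\ce_{f_\epsilon,g_\epsilon}=\ca_{f_\epsilon,g_\epsilon}=\kappa_\epsilon$ for all
$\epsilon\in E$. If $E$ is countable, the forcing is $\omega^\omega$-bounding.
\end{MainThm}

This contains Theorem~1 of~\cite{KS1}. Assumption~7.1 of that paper makes the
intervals almost disjoint, and it makes $f_\epsilon(i)$ exceed a tower over
$g_\epsilon(i)$ whose height tends to infinity. For uncountable $E$ our forcing
adds dominating reals.

The two invariants can also be controlled separately. Set $T_{-1}=4$ and
$T_n=\exp_4(T_{n-1})$. For infinite $A\subseteq\omega$, let $\ce_A$ and $\ca_A$
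be the invariants of the pair $(T_n^2,T_n)_{n\in A}$.

\begin{MainThm}\label{thm:easton}
Assume CH. Let $\ke$ and $\ka$ map the infinite subsets of $\omega$ to infinite
cardinals $\kappa=\kappa^{\aleph_0}$. Assume that both maps are invariant under
finite changes, and that
\[
 \ke\le\ka,\quad \ke(A\cup B)=\min(\ke(A),\ke(B)),\quad
 \ka(A\cup B)=\max(\ka(A),\ka(B)).
\]
Then a proper, $\aleph_2$-cc forcing forces $\ce_A=\ke(A)$ and $\ca_A=\ka(A)$ for
all infinite $A$ of the ground model.
\end{MainThm}

The invariance and the displayed rules are necessary, see
Facts~\ref{facts:basic}. Restrictions of the same pair also suffice for
continuum many values:

\begin{MainThm}\label{thm:cont}
Assume CH. Let $\mu=\mu^{\aleph_0}$ and
$\kappa_\epsilon=\kappa_\epsilon^{\aleph_0}\le\mu$ $(\epsilon<\mu)$ be infinite.
Then a proper, $\aleph_2$-cc, $\omega^\omega$-bounding forcing forces that
$2^{\aleph_0}=\mu$ and that there are pairwise almost disjoint sets $A_\epsilon$
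with $\ce_{A_\epsilon}=\ca_{A_\epsilon}=\kappa_\epsilon$.
\end{MainThm}

The exponentials in these theorems cannot be removed altogether. To locate
them, call $(f,g)$ \emph{polynomial} if $g(0)\ge2$, $g(i+1)\ge g(i)^2$ for all
$i$, and $g^2\le f\le g^C$ for some constant $C$.

\begin{Def}
Let $B,U\subseteq\omega\setminus2$. For $b\in B$ let $u(b)$ be the largest
element of $U\cup\{2\}$ that is at most $b$. We call $B$
\emph{$k$-separated from $U$ above $m$} if all $b\in B$ with $b\ge m$ satisfy
\begin{equation}\label{eq:sep}
 u(b)^k<b\qquad\text{and}\qquad U\cap\bigl(b,\,b^{u(b)^k}\bigr]=\emptyset .
\end{equation}
We write $B\lhd U$ if for every $k$ this holds above some $m$.
\end{Def}

\begin{MainThm}\label{thm:two}
Let $(f,g)$ and $(f',g')$ be polynomial. Then $\ca_{f',g'}<\ce_{f,g}$ holds in
some forcing extension if and only if $\ran(g')\lhd\ran(g)$.
\end{MainThm}

In particular, the strict inequality implies $g(i+1)>2^{g(i)}$ for infinitely
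many $i$. So for $g(i)=2^{2^i}$, ZFC proves $\ce_{g^2,g}\le\ca_{f',g'}$ for
every polynomial pair $(f',g')$.

\begin{MainThm}\label{thm:poly}
Assume CH. For $\epsilon\in\omega$ let $(f_\epsilon,g_\epsilon)$ be polynomial
and $\kappa_\epsilon=\kappa_\epsilon^{\aleph_0}$ infinite. Set
$A_\epsilon=\ran(g_\epsilon)$. Let $\Sep(n,k,m)$ say that for each $\epsilon<n$,
the set $A_\epsilon$ is $k$-separated above $m$ from
\[
 U_{\epsilon,n}=\bigcup\{A_\zeta:\ \zeta<n,\ \kappa_\zeta>\kappa_\epsilon\}.
\]
\begin{enumerate}
\item If $\ce_{f_\epsilon,g_\epsilon}=\ca_{f_\epsilon,g_\epsilon}=\kappa_\epsilon$
 holds for all $\epsilon$ in some forcing extension, then for all $n,k$ there is
 an $m$ with $\Sep(n,k,m)$.
\item If for all $n$ there are infinitely many $m$ with $\Sep(n,\exp_4(m),m)$,
 then a proper, $\aleph_2$-cc, $\omega^\omega$-bounding forcing forces these
 equalities.
\item Call $X\subseteq\omega$ good if the conclusion of (2) holds for the
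 restrictions of the $(f_\epsilon,g_\epsilon)$ to $\{i: g_\epsilon(i)\in X\}$.
 The necessary condition of (1) holds if and only if comeager many $X$ are good.
 In this case $\omega$ is the union of two good sets.
\end{enumerate}
\end{MainThm}

So the exponential gap arises in a valley: a value $b$ lying between values
$a<b<c$ that both belong to larger cardinals. We do not know whether the
condition in (1) always makes $X=\omega$ good. Theorem~\ref{thm:two} shows that
it does suffice for a single strict inequality. The four further kinds of
characteristics in~\cite{CKM} are not treated here.

We write $q\le p$ if $q$ is stronger than $p$, and $\log$ has base $2$ unless
indicated. Pairs may be indexed by any countably infinite set. We use the
following without further mention; see~\cite[Section~1]{GS} and~\cite{CM}.

\begin{Facts}\label{facts:basic}
Assume $f/g\to\infty$.
\begin{enumerate}
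\item $\aleph_1\le\ce_{f,g}\le\ca_{f,g}$. Both cardinals increase with $f$,
 decrease with $g$, and ignore finitely many coordinates. In the definition of
 $\ca$, ``all $i$'' can be weakened to ``almost all $i$''.
\item If the domain is a union of finitely many infinite sets, then $\ca$ is the
 maximum and $\ce$ the minimum of the values for the restrictions.
\item $\ca_{f,h}\le\ca_{f,g}\cdot\ca_{g,h}$. If $f\ge g^2$ and $k\geq1$, then
 $\ca_{f^k,g}=\ca_{f,g}$ \cite[1.5, 1.13]{GS}.
\end{enumerate}
\end{Facts}

\subsection*{Annotated contents}
The first part develops the forcing.
\begin{description}
\item[Section~\ref{sec:forcing}] We list five axioms for norms, define the
 forcing $P$, and prove $\aleph_2$-cc.
\item[Section~\ref{sec:proper}] $P$ is proper and reads names rapidly. This gives
 a general lower bound for $\ce$.
\item[Section~\ref{sec:density}] Plain density satisfies the axioms.
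\item[Section~\ref{sec:slalom}] We construct norms for a forcing with generic
 slaloms, assuming only separation.
\end{description}
The second part contains the applications.
\begin{description}
\item[Section~\ref{sec:prescribed}] Theorems~\ref{thm:wide} and~\ref{thm:easton}.
\item[Section~\ref{sec:cont}] Theorem~\ref{thm:cont}, in an intermediate model.
\item[Section~\ref{sec:zfc}] Separation is necessary.
\item[Section~\ref{sec:two}] Theorem~\ref{thm:two}.
\item[Section~\ref{sec:poly}] Theorem~\ref{thm:poly}.
\end{description}

\section{lim-inf forcing with compound creatures}\label{sec:forcing}

In~\cite{KS1} a condition has, at each level, a product of creatures, and
decisiveness is what provides bigness for such products. As in~\cite{KS2}, we
use one creature per level instead. It is an arbitrary relation between finitely
many coordinates. Bigness and halving go back to~\cite{RS}.

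We fix the following objects:
\begin{itemize}
\item A set $I$ with a strict partial order $\prec$ in which every element has
 countably many predecessors. A set $L\subseteq W$ is \emph{closed in $W$} if it
 is $\prec$-downward closed in $W$. \emph{Closed} means closed in $I$.
\item A \emph{sort} for each $\alpha\in I$, with at most $\aleph_1$ sorts
 altogether. Isomorphisms have to preserve sorts and $\prec$.
\item Finite nonempty sets $Y_\alpha(n)$, depending only on $n$ and the sort of
 $\alpha$. We set $Y_W(n)=\prod_{\alpha\in W}Y_\alpha(n)$.
\item Nondecreasing $\varphi,\bB:\omega\to\omega\setminus2$ with $\varphi(n)>n$.
 A real sequence is \emph{fast} if for each $k$ it is eventually at least
 $\varphi(n)^k$.
\item For each $n$, each finite $W\subseteq I$ and each $K\subseteq Y_W(n)$, a
 real $\nor K\ge0$, which is $0$ if $K$ is empty. We suppress $n$ and $W$ in the
 notation.
\item A P-ideal $\cI$ of countable subsets of $I\times\omega$ that contains every
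 $\{\alpha\}\times\omega$. (P-ideal means that for countably many members, some
 member includes each of them modulo a finite set.)
\end{itemize}

\begin{Asm}\label{asm}
Let $K\subseteq Y_W(n)$ be nonempty.
\begin{itemize}
\item[(N1)] The sequence $\nor{Y_\emptyset(n)}$ is fast, and
 $|Y_\alpha(n)|\le\varphi(n+1)$. If $\nor K>0$, then
 $|K|\le\varphi(n+1)/\varphi(n)$.
\item[(N2)] If $K$ is split into at most $\bB(n)$ pieces, then some piece has
 norm at least $\nor K-1$.
\item[(N3)] If $W$ is closed in $W'$, then
 $\nor{K\times Y_{W'\setminus W}(n)}\ge\nor K-|W'\setminus W|$.
\item[(N4)] Let $W$ and $W'$ be closed in $W\cup W'$, and let $\pi:W\to W'$ be an
 isomorphism fixing $W\cap W'$ pointwise. Then
 \[
  \nor{\{z\in Y_{W\cup W'}(n):\ z\res W\in K,\ z\circ\pi\in K\}}\ge\nor K-1 .
 \]
\item[(N5)] Unless $\cI$ consists of all countable sets, we also require: for each
 $L\subseteq W$ there is a $y\in Y_{W\setminus L}(n)$ with
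 $\nor{\{z\in Y_L(n):z\cup y\in K\}}\ge\nor K$.
\end{itemize}
\end{Asm}

\begin{Def}
A condition $p\in P$ consists of a countable closed set $\dom(p)\subseteq I$ and,
for each $n$, of a finite $W_n\subseteq\dom(p)$, a nonempty
$K_n\subseteq Y_{W_n}(n)$, a trunk $\tau_n\in Y_{\dom(p)\setminus W_n}(n)$ and a
real $d_n\ge0$. We require:
\begin{itemize}
\item For each $n$, either $W_n=\emptyset$ or $\nor{K_n}>0$.
\item Each $\alpha\in\dom(p)$ lies in almost all $W_n$.
\item $\supp(p)=\{(\alpha,n):\alpha\in W_n\}$ is in $\cI$.
\item The \emph{room} $\nor{K_n}-d_n$ is fast.
\end{itemize}
We write $W^p_n$ etc.\ when necessary, and set
\[
 \val(p,n)=\{z\cup\tau_n:z\in K_n\},\qquad \poss(p,n)=\prod_{m<n}\val(p,m).
\]
We define $q\le p$ by: $\dom(q)\supseteq\dom(p)$; for all $n$, the members of
$\val(q,n)$ restrict to members of $\val(p,n)$; and for almost all $n$,
\[
 W^q_n\cap\dom(p)=W^p_n\quad\text{and}\quad d^q_n\ge d^p_n .
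\]
\end{Def}

So $d_n$ is a promise: the norms of any stronger condition are eventually at
least $d_n$. For $s\in\poss(p,n)$, let $p\wedge s$ result from $p$ by setting
$W_m=\emptyset$ and $\tau_m=s(m)$ for $m<n$.

\begin{Facts}\label{facts:P}
\begin{enumerate}
\item $|\poss(p,n)|\le\varphi(n)$, by (N1).
\item If $q\le p$ and $t\in\poss(q,n)$ restricts to $s\in\poss(p,n)$, then
 $q\wedge t\le p\wedge s\le p$. So $\{p\wedge s:s\in\poss(p,n)\}$ is a maximal
 antichain below $p$.
\item Assume that $K'_n\subseteq K^p_n$ and
 $\nor{K'_n}\ge\nor{K^p_n}-\varphi(n)^3$. Replacing $K^p_n$ by $K'_n$ at levels
 where the room exceeds $\varphi(n)^3$ gives a stronger condition. We call it a
 \emph{thinning} of $p$.
\end{enumerate}
\end{Facts}

\begin{Lem}\label{lem:domain}
If $J\supseteq\dom(p)$ is countable and closed, then some $q\le p$ has domain~$J$.
\end{Lem}

\begin{proof}
List $J\setminus\dom(p)$ as $\alpha_0,\alpha_1,\dots$, and let $X\in\cI$ almost
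include each $\{\alpha_i\}\times\omega$. For large $n$, use (N3) to add
$\{\alpha_i:i<n,\ (\alpha_i,n)\in X\}$ to $W_n$. The norm drops by at most $n$.
All remaining new entries go into the trunk.
\end{proof}

Hence $P$ adds for each $\alpha\in I$ a sequence
$\eta_\alpha\in\prod_nY_\alpha(n)$, the union of the trunks in the generic filter.
Each $p$ forces $(\eta_\alpha(n))_{\alpha\in\dom(p)}\in\val(p,n)$ for all $n$.

\begin{Lem}\label{lem:cc}
(CH) $P$ is $\aleph_2$-cc.
\end{Lem}

\begin{proof}
Take $\aleph_2$ conditions. By CH we can assume that their domains form a
$\Delta$-system. There are only $\aleph_1$ isomorphism types over the root. So for
two of the conditions, $p$ and $q$, some isomorphism $\pi:\dom(p)\to\dom(q)$ fixes
the root and carries $p$ to $q$. As the domains are closed, $W^p_n$ and $W^q_n$
are closed in their union. From some level $m$ on, amalgamate $K^p_n$ and $K^q_n$
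by (N4), keeping $d_n$ and both trunks. Below $m$, put some $s\in\poss(p,m)$ and
its $\pi$-copy into the trunk. The result is below $p$ and $q$.
\end{proof}

\section{halving, properness and rapid reading}\label{sec:proper}

The next proof is a variant of the halving argument of~\cite{KS1,KS2}. We use
equally spaced thresholds, and we keep the supports inside one member of $\cI$.

\begin{Thm}\label{thm:proper}
Let $M$ be a countable elementary submodel of a large $H(\chi)$ that contains $P$
and its parameters, and let $p\in P\cap M$. There is a $q\le p$ with the following
property:
\begin{equation}\label{eq:star}
 \parbox{0.82\columnwidth}{If $D\in M$ is open dense and $q'\le q$, then for
 arbitrarily large $m$ there is a $t\in\poss(q',m)$ such that
 $q\wedge(t\res\dom(q))$ is below a member of $D\cap M$.}
\end{equation}
In particular $q$ is $M$-generic, so $P$ is proper.
\end{Thm}

\begin{proof}
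Let $(D_k)_{k\in\omega}$ list each open dense set of $M$ infinitely often. Choose
$X\in\cI$ that includes $\supp(p)$ and almost includes each member of $\cI\cap M$.
If $\cI$ consists of all countable sets, take $X=(I\cap M)\times\omega$.

Write $r\le_mp$ if $r\le p$, if $W^r_n\cap\dom(p)=W^p_n$ for all $n$, and if $r$
and $p$ have the same $W_n,K_n,d_n$ for $n<m$. In this case we identify
$\poss(r,m)$ with $\poss(p,m)$. We construct $m_0<m_1<\cdots$ and $p_k\in M$ with
$p_0=p$, $p_{k+1}\le_{m_k}p_k$ and $\supp(p_k)\subseteq X$.

\smallskip\noindent{\bf The thresholds at stage $k$:}
Let $\rho(n)$ be the room of $p_k$. Choose $m=m_k$ so large that
$\rho(n)\ge\varphi(n)^{k+2}$ for all $n\ge m$. For $n\ge m$ and $j\le\varphi(m)+1$
set
\[
 \delta(n)=\frac{\rho(n)}{\varphi(m)+2},\qquad
 \theta_j(n)=\nor{K^{p_k}_n}-j\,\delta(n).
\]
Then $\delta$ is fast, $\delta(n)\ge\varphi(n)^k$, and $\theta_j(n)>d^{p_k}_n$.

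\smallskip\noindent{\bf The rounds:}
Set $r_0=p_k$. Assume that $r_j\le_mp_k$ is in $M$, has support inside $X$, and has
norm at least $\theta_j(n)$ at all $n\ge m$. Call $(s,r)$ a \emph{move} if
\begin{itemize}
\item $s\in\poss(r_j,m)$ and $r_j\wedge s\notin D_k$,
\item $r\le r_j\wedge s$, $r\in D_k$, and $W^r_n=\emptyset$ for $n<m$,
\item $W^r_n\cap\dom(r_j)=W^{r_j}_n$ and $\nor{K^r_n}\ge\theta_{j+1}(n)$ for
 $n\ge m$.
\end{itemize}
If there is a move, pick one in $M$. The set $\supp(r)\setminus X$ is finite, and
it involves only indices outside $\dom(r_j)$. If it is nonempty, use (N5) to put
these entries into the trunk without loss of norm. This finite modification is
again a move in $M$, so we can assume $\supp(r)\subseteq X$.

Let $r_{j+1}$ agree with $r$ from level $m$ on. Below $m$, let it agree with $r_j$
on $\dom(r_j)$ and with the trunk of $r$ elsewhere. Then $r_{j+1}\le_mr_j$ and
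$r_{j+1}\wedge s\le r$. As $D_k$ is open, the set of $s$ with $r_j\wedge s\in D_k$
grows strictly in each round. So for some $j\le\varphi(m)$ there is no move. For
this $j$ set $r^*_k=r_j$ and $\theta^*_k=\theta_{j+1}$.

\smallskip\noindent{\bf Halving:}
Choose $h\ge m$ such that $r^*_k$ has room at least $\varphi(n)^k$ at all $n\ge h$.
We get $p_{k+1}$ from $r^*_k$ by changing $d_n$ to $\theta^*_k(n)$ for $m\le n<h$,
and to $\max(d_n,\theta^*_k(n))$ for $n\ge h$. The room of $p_{k+1}$ is fast, and
it is at least $\varphi(n)^k$ at all $n\ge m$. Also $p_{k+1}\le_m r^*_k$, and
$d^{p_{k+1}}_n\ge d^{p_k}_n$ for all $n$.

\smallskip\noindent{\bf The limit:}
Let $q$ have domain $\bigcup_k\dom(p_k)$. At level $n$ it takes the common values
$W_n,K_n,d_n$ of the $p_k$ with $m_k>n$, and the union of their trunks. For all $k$
and $n$ we have $W^q_n\cap\dom(p_k)=W^{p_k}_n$ and $d^q_n\ge d^{p_k}_n$. Moreover
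$\supp(q)\subseteq X$, and the room is at least $\varphi(n)^k$ on $[m_k,m_{k+1})$.
So $q$ is a condition below all $p_k$.

Let $D$ and $q'\le q$ be given. We can assume $q'\in D$. Take any large $k$ with
$D_k=D$. Then for all $n\ge m_k$,
\[
 W^{q'}_n\cap\dom(q)=W^q_n\quad\text{and}\quad
 \nor{K^{q'}_n}\ge d^{q'}_n\ge d^q_n\ge\theta^*_k(n).
\]
Let $t\in\poss(q',m_k)$, and let $s$ be its restriction to $\dom(r^*_k)$. If
$r^*_k\wedge s$ were not in $D$, then $(s,q'\wedge t)$ would be a move for $r^*_k$.
So $r^*_k\wedge s\in D\cap M$, which proves~\eqref{eq:star}.
\end{proof}

We say that $q$ \emph{${<}n$-decides} a name if $q\wedge s$ decides it for all
$s\in\poss(q,n)$. We write ${\le}n$ for ${<}(n+1)$. The compactness arguments in
the following proof are as in~\cite{KS2}.

\begin{Thm}\label{thm:read}
Let $\dot x_n$ $(n\in\omega)$ be names for ground model objects.
\begin{enumerate}
\item Densely many $q$ have the property that each $\dot x_n$ is ${<}h$-decided
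 for some $h$. In particular $P$ is $\omega^\omega$-bounding.
\item Assume that for almost all $n$, the name $\dot x_n$ has at most
 $\bB(n)^{\varphi(n)}$ possible values. Then densely many $q$ ${<}n$-decide
 $\dot x_n$ for almost all $n$.
\end{enumerate}
\end{Thm}

\begin{proof}
Below a given condition take $q$ as in Theorem~\ref{thm:proper}, for an $M$ that
contains the names. Fix $m_0$ from which on the room exceeds $2\varphi(n)^3$.

\smallskip\noindent{\bf Homogenizing:}
Let $m_0\le m\le h$. For $m\le n\le h$ let $\psi_n$ be a function on $\poss(q,h)$
with at most $\bB(n)^{\varphi(n)^2}$ values, such that $\psi_{n+1}(t)$ determines
$\psi_n(t)$. Then there is a thinning at the levels in $[m,h)$ on whose
possibilities each $\psi_n(t)$ depends only on $t\res n$.

To see this, go downwards. Assume that the levels above $n$ have been thinned, so
that $\psi_{n+1}(t)$, and hence $\psi_n(t)$, depends only on $t\res(n+1)$. Color
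$z\in\val(q,n)$ by the function $s\mapsto\psi_n(s^\frown z)$ on $\poss(q,n)$. There
are at most $\bB(n)^{\varphi(n)^3}$ colors, so $\varphi(n)^3$ applications of (N2)
leave only one.

\smallskip\noindent{\bf Proof of (1):}
Fix $i$ and $m\ge m_0$. For each $h>m$, homogenize on $[m,h)$ the truth value of
``$q\wedge t$ decides $\dot x_i$''. This gives a thinning $q^h$ and the set
$S^h\subseteq\poss(q,m)$ on which the value is ``true''. Along some infinite set of
$h$, the set $S^h$ is a constant $S$ and $q^h$ converges levelwise to a thinning
$q^\infty$.

Let $s\in\poss(q,m)$. Apply~\eqref{eq:star} to $q^\infty\wedge s$. We get a
possibility $t\supseteq s$ of $q^\infty$ such that $q\wedge t$ decides $\dot x_i$.
This $t$ is a possibility of $q^h$ for all large $h$ in our set, so $s\in S$.
Therefore some $q^h$ ${<}h$-decides $\dot x_i$.

Do this for $i=0,1,\dots$, each time using the previous $h$ as the new $m$. The
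thinnings concern disjoint intervals of levels. Together they give a thinning $q'$
and $h_0<h_1<\cdots$ such that $q'$ ${<}h_i$-decides $\dot x_0,\dots,\dot x_i$.

\smallskip\noindent{\bf Proof of (2):}
We can assume that the bound holds for all $n$. Then $(\dot x_0,\dots,\dot x_n)$ has
at most $\bB(n)^{\varphi(n)^2}$ values. For each $i$, homogenize $q'$ on
$[m_0,h_i)$, where $\psi_n(t)$ is the value that $q'\wedge t$ gives to
$(\dot x_0,\dots,\dot x_{\min(n,i)})$. Let $q''$ be a levelwise limit of a
subsequence of these thinnings.

Let $n\ge m_0$, and let $t,t'\in\poss(q'',h_n)$ agree below $n$. Both are
possibilities of the $i$-th thinning for some $i\ge n$, so they give the same value
to $\dot x_n$. By Facts~\ref{facts:P}(2), $q''$ ${<}n$-decides $\dot x_n$.
\end{proof}

Shifting the index by one and using (N1), we get:

\begin{Cor}\label{cor:rapid}
Fix $\alpha$. If each $\dot x_n$ names an element, or a subset, of $Y_\alpha(n)$,
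then densely many $q$ ${\le}n$-decide $\dot x_n$ for almost all $n$. We say that
such a $q$ \emph{reads the sequence rapidly}.
\end{Cor}

\begin{Def}
Let $\cS(n)$ be a family of subsets of $Y_\alpha(n)$ for each $n$. The index
$\alpha$ \emph{evades} $\cS$ if
\[
 \nor{\{z\in K:\ z_\alpha\notin F(z\res L)\}}\ge\nor K-1
\]
whenever $K\subseteq Y_W(n)$, $L$ is closed in $W$, $\alpha\in W\setminus L$, and
$F:Y_L(n)\to\cS(n)$.
\end{Def}

\begin{Lem}\label{lem:lower}
(CH) Let $J$ be a set of indices of one sort that evade $\cS$, and let
$\aleph_1\le\lambda<|J|$. Then $P$ forces: for any $\lambda$ many
$S\in\prod_n\cS(n)$ there is an $\alpha\in J$ such that for each of these $S$, we
have $\eta_\alpha(n)\notin S(n)$ for almost all $n$.
\end{Lem}

\begin{proof}
Let $\dot S_i$ $(i<\lambda)$ be names. For each $i$ take a maximal antichain $D_i$
of conditions that read $\dot S_i$ rapidly. By Lemma~\ref{lem:cc}, some
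$\alpha\in J$ is outside the domains of all these conditions.

Given $i$ and $q$, we can assume that $\alpha\in\dom(q)$ and $q\le p\in D_i$. For
almost all $n$, the set $L=W^p_n$ is closed in $W^q_n$, and
$\alpha\in W^q_n\setminus L$. Each $s\in\poss(p,n)$ gives a function
$F_s:Y_L(n)\to\cS(n)$ that computes $\dot S_i(n)$ on $K^p_n$. Evading all $F_s$
costs at most $\varphi(n)$. The resulting thinning of $q$ forces
$\eta_\alpha(n)\notin\dot S_i(n)$ for almost all $n$.
\end{proof}

\section{Creatures measured by density}\label{sec:density}

In this and the next section, a level comes with a maximal norm $R$. For integers
$0\le r\le R$ we set
\begin{equation}\label{eq:delta}
 \delta_r=2^{-2^{R-r}},\quad\text{so that}\quad
 \delta_{r-1}=\delta_r^2\le\delta_r/2\quad\text{for }r\geq1.
\end{equation}

Assume CH, and let $\prec$ be empty. The sort of $\alpha$ is a set
$A_\alpha\subseteq\omega$. We let $Y_\alpha(n)=T_n^2$ if $n\in A_\alpha$, and
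$Y_\alpha(n)=\{0\}$ otherwise. Set
\[
 \varphi(n)=2^{T_{n-1}},\qquad \bB(n)=2,\qquad R=\varphi(n)^n .
\]
For $K\subseteq Y_W(n)$, let $\nor K$ be the largest $r\le R$ with
\[
 |W|\le2^{R-r}\quad\text{and}\quad |K|\ge\delta_r\,|Y_W(n)|,
\]
and let $\nor K=0$ if there is no such $r$.

\begin{Lem}\label{lem:density}
Assumption~\ref{asm} holds, for any $\cI$. Removing from $K$ a set of density at
most $1/T_n$ in $Y_W(n)$ lowers the norm by at most $1$. So each $\alpha$ evades the
subsets of $Y_\alpha(n)$ of density at most $1/T_n$.
\end{Lem}

\begin{proof}
As $2^{T_{n-1}}>nT_{n-1}$, we have $\log\log T_n\ge2R$. Hence $\log T_n\ge2^R+1$,
that is, $1/T_n\le\delta_0/2$. With~\eqref{eq:delta} this gives the claim about
removal.

For (N1), note that $\nor{Y_\emptyset(n)}=R$ and
\[
 \varphi(n)\cdot(T_n^2)^{2^R}\le T_n^{2\log T_n}\le2^{T_n}=\varphi(n+1).
\]
In (N2) the density is at worst halved, and in (N3) it is unchanged. In (N4) it is
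at worst squared, by the Cauchy--Schwarz inequality, while $|W|$ at most doubles.
For (N5) take a fiber of at least average density.
\end{proof}

\section{Creatures with slalom indices}\label{sec:slalom}

This section is needed only for Theorem~\ref{thm:poly}. We now put many values
$g_\epsilon(i)$ into one level. They are too close to each other for
homogenization, so we add the covering slaloms generically. Generic slaloms also
occur in the lim-inf forcing of~\cite{CKM}. Here the indices are ordered, which lets
one slalom catch the reals that come from its predecessors and from all indices
with a larger cardinal.

Assume the hypothesis of Theorem~\ref{thm:poly}(2). Choose $m_0\ge30$ and
$m_{n+1}\ge\exp_4(m_n)$ such that $\Sep(n,\exp_4(m_n),m_n)$ holds for all $n$. Set
$A_\epsilon(n)=A_\epsilon\cap[m_n,m_{n+1})$ if $\epsilon<n$, and
$A_\epsilon(n)=\emptyset$ otherwise. Since $g_\epsilon(i+1)\ge g_\epsilon(i)^2$,
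\begin{equation}\label{eq:lac}
 \prod\{a\in A_\epsilon:a\le u\}\le u^2\quad\text{for all }u\ge1.
\end{equation}

\subsection*{The indices}
For each \emph{type} $\epsilon\in\omega$ there are two sorts, \emph{point} and
\emph{slalom}. If $\alpha$ has type $\epsilon$, we write $\kappa_\alpha$ and
$A_\alpha(n)$ for $\kappa_\epsilon$ and $A_\epsilon(n)$. For points and slaloms
respectively, we set
\[
 Y_\alpha(n)=\prod_{b\in A_\alpha(n)}b^2,\qquad
 Y_\alpha(n)=\prod_{b\in A_\alpha(n)}[b^2]^{\le b}.
\]
We start with $\kappa_\epsilon$ many point indices of each type $\epsilon$. They are
$\prec$-minimal. Then we close off in $\omega_1$ steps under the following rule:
\begin{equation}\label{eq:rule}
 \parbox{0.82\columnwidth}{For each $\epsilon$ and each countable closed set $J$ of
 indices $\alpha$ with $\kappa_\alpha\le\kappa_\epsilon$, there is exactly one slalom
 index of type $\epsilon$ whose set of predecessors is $J$.}
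\end{equation}
As $\kappa_\epsilon^{\aleph_0}=\kappa_\epsilon$, only $\kappa_\epsilon$ many indices
$\alpha$ have $\kappa_\alpha\le\kappa_\epsilon$. We let $\cI$ consist of all
countable sets, and we set $\bB(n)=2$ and $\varphi(n)=2^{m_n^5}$.

From now on fix $n$, write $Y_W$ for $Y_W(n)$, and set
\[
 R=2^{m_n^6},\qquad \sigma=2^R,\qquad N=\sigma^22^{\sigma+1},\qquad
 Q=\sigma^2N^\sigma .
\]
Since $N\le2^{3\sigma}$ and $m_n^6+2\le2^{m_n}$, we have
$10Q\le2^{4\sigma^2}\le\exp_4(m_n)$. So~\eqref{eq:sep} holds for
$b\in A_\epsilon(n)$, with $U=U_{\epsilon,n}$ and $k=10Q$.

\subsection*{Tasks}
A \emph{shape} is a finite partial order whose elements have sorts, in which points
are minimal and $\alpha\prec\beta$ implies $\kappa_\alpha\le\kappa_\beta$. Every
finite subset of $I$ is a shape. We write ${\downarrow}\beta$ for the set of
predecessors of $\beta$ in a shape.

\begin{Def}
A \emph{task} in a shape $\Omega$ is a triple $(L,\alpha,F)$ such that
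$\alpha\notin L$, both $L$ and $L\cup\{\alpha\}$ are closed in $\Omega$, and one of
the following holds:
\begin{description}
\item[avoid] $\alpha$ is a point, and
 $F:Y_L\to\prod_{c\in A_\alpha(n)}[c^2]^{\le c}$. A $z\in Y_\Omega$
 \emph{fulfills} the task if $z_\alpha(c)\notin F(z\res L)(c)$ for all $c$.
\item[catch] $\alpha$ is a slalom, each $\gamma\in L$ with
 $\kappa_\gamma\le\kappa_\alpha$ is in ${\downarrow}\alpha$, and
 $F:Y_L\to\prod_{b\in A_\alpha(n)}b^2$. A $z\in Y_\Omega$ \emph{fulfills} the task
 if $F(z\res L)(b)\in z_\alpha(b)$ for all $b$.
\end{description}
\end{Def}

\begin{Lem}\label{lem:finite}
If $|\Omega|\le Q$, then any $Q$ tasks in $\Omega$ are fulfilled by a single
$z\in Y_\Omega$.
\end{Lem}

\begin{proof}
We choose the points at random and compute the slaloms from them. Let $\Pi$ be the
set of points of $\Omega$. For a slalom $\beta$ of type $\epsilon$ and
$b\in A_\beta(n)$, the number $u(b)$ always refers to $U_{\epsilon,n}$.

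\smallskip\noindent{\bf The slaloms:}
By downward induction on $\kappa_\beta$ we define functions
$\Phi_\beta:Y_{{\downarrow}\beta}\times Y_\Pi\to Y_\beta$ such that
\begin{itemize}
\item[(a)] $\Phi_\beta(w,x)(b)$ depends on $x$ only through the entries
 $x_\gamma(c)$ with $\kappa_\gamma>\kappa_\beta$ and $c>b$,
\item[(b)] $|\Phi_\beta(w,x)(b)|\le u(b)^{5Q}<b$.
\end{itemize}
For a given catch task $(L,\beta,F)$, define $z=z^L(w,x)\in Y_L$ by recursion on
$\prec$. On ${\downarrow}\beta$ let $z=w$. Any other $\gamma\in L$ has
$\kappa_\gamma>\kappa_\beta$. Set $z_\gamma=x_\gamma$ if it is a point, and
$z_\gamma=\Phi_\gamma(z\res{\downarrow}\gamma,x)$ if it is a slalom. By induction,
$z^L(w,x)$ uses only those $x_\gamma$ with $\kappa_\gamma>\kappa_\beta$.

Let $\Phi_\beta(w,x)(b)$ be the set of all values $F(z^L(w,x'))(b)$, where
$(L,\beta,F)$ is one of the given tasks and $x'$ agrees with $x$ at all positions
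$c>b$. Then (a) holds. By~\eqref{eq:lac}, a point $\gamma$ with
$\kappa_\gamma>\kappa_\beta$ has at most $u(b)^4$ possible restrictions to the
positions $\le b$. So the set has at most $Q\cdot u(b)^{4Q}\le u(b)^{5Q}$ elements.
This is less than $b$ by~\eqref{eq:sep}, which proves (b).

For $x\in Y_\Pi$ define $z=z(x)\in Y_\Omega$ by $z\res\Pi=x$ and
$z_\beta=\Phi_\beta(z\res{\downarrow}\beta,x)$. For each catch task $(L,\beta,F)$,
induction on $\prec$ shows $z\res L=z^L(z\res{\downarrow}\beta,x)$. So $z(x)$
fulfills all catch tasks.

\smallskip\noindent{\bf The points:}
Let $(L,\alpha,F)$ be an avoid task and $c\in A_\alpha(n)$. Fix all entries of $x$
except $x_\alpha(c)$. We claim that $z(x)\res L$ is then determined by the list
\begin{equation}\label{eq:leak}
 \bigl(z_\beta(b):\ \beta\in L\text{ a slalom},\ \kappa_\beta<\kappa_\alpha,\ 
 b\in A_\beta(n),\ b<c\bigr).
\end{equation}
Indeed, the points of $L$ are fixed, as $\alpha\notin L$. By (a), an entry
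$z_\beta(b)$ with $\beta\in L$ that is not in the list is determined by
$z\res{\downarrow}\beta$ and the fixed entries. Since
${\downarrow}\beta\subseteq L$, the claim follows by induction.

Consider a slalom $\beta$ that contributes to~\eqref{eq:leak}. Let $b_*$ be the
largest element of $A_\beta(n)$ below $c$, and let $u=u(b_*)$. By (b), the entry
$z_\beta(b)$ has at most $b^{3u^{5Q}}$ possible values for $b\le b_*$.
By~\eqref{eq:sep}, $c>b_*^{u^{10Q}}$. So by~\eqref{eq:lac}, the number of possible
contributions of $\beta$ is at most
\[
 b_*^{6u^{5Q}}\le c^{6\cdot2^{-5Q}}\le c^{1/(2Q)}.
\]
Hence $z(x)\res L$ takes at most $c^{1/2}$ values as $x_\alpha(c)$ varies. The
corresponding sets $F(z(x)\res L)(c)$ together have at most $c^{3/2}$ elements.

So for uniformly random $x$, the task fails at $c$ with probability at most
$c^{-1/2}$. By~\eqref{eq:sep} we have $c>2^{10Q}$, and each element of $A_\alpha(n)$
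is at least the square of the previous one. Therefore some task fails with
probability at most $2Q\cdot2^{-5Q}<1$.
\end{proof}

\subsection*{The norms}
We cannot measure density in $Y_W$, since a random slalom catches almost nothing.
Instead we sample copies of $W$ from a large configuration that fulfills given
tasks.

For a shape $W$ and any map $e:W\to N$, define by recursion
\[
 \hat e(\beta)=\bigl(\text{sort of }\beta,\ e(\beta),\ 
 \{\hat e(\gamma):\gamma\in{\downarrow}\beta\}\bigr).
\]
Call these objects \emph{terms}. If $L$ is closed in $W$, then $e\res L$ yields the
same terms on $L$ as $e$ does. An \emph{array} is a function $y$ that assigns to
each term an element of the set $Y$ of its sort. So $y\circ\hat e\in Y_W$. For
$K\subseteq Y_W$, let $\mu_y(K)$ be the probability that $y\circ\hat e\in K$, for
uniformly random $e:W\to N$.

A \emph{small task} is a task $(L,\alpha,F)$ in the shape $L\cup\{\alpha\}$, where
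$|L|<\sigma$. The array $y$ \emph{solves} it if $y\circ\hat e$ fulfills it for every
injective $e:L\cup\{\alpha\}\to N$.

\begin{Cor}\label{cor:array}
Any $\sigma$ small tasks are solved by a single array.
\end{Cor}

\begin{proof}
Order the terms by membership in the third entry. For injective $e$, the map
$\hat e$ is an isomorphism onto a downward closed set of terms. There are at most
$\sigma N^\sigma$ pairs of a given task and an injective $e$. The union of their
images is a shape of size at most $Q$. Apply Lemma~\ref{lem:finite} to the
transported tasks, and extend the result arbitrarily to all terms.
\end{proof}

\begin{Def}
Let $0\le r\le R$. A set $K\subseteq Y_W$ is \emph{$r$-large} if $|W|\le2^{R-r}$ and
any $2^r$ small tasks are solved by some array $y$ with $\mu_y(K)\ge\delta_r$. The
norm $\nor K$ is the largest such $r$, and $0$ if there is none.
\end{Def}

\begin{Lem}\label{lem:array}
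Assumption~\ref{asm} holds. For any task in $W$, the set of those $z\in K$ that
fulfill it has norm at least $\nor K-1$.
\end{Lem}

\begin{proof}
(N1): By Corollary~\ref{cor:array}, $\nor{Y_\emptyset}=R=\varphi(n)^{m_n}$. Write
$m=m_{n+1}$. Then $|Y_\alpha|\le2^{m^3}$ and $\sigma,\varphi(n)\le m$. So
$|W|\le\sigma$ implies $\varphi(n)|Y_W|\le m2^{m^4}\le\varphi(n+1)$.

For the rest, let $K$ be $r$-large with $r\ge1$.

(N2): Let $K=K^0\cup K^1$, and assume that neither piece is $(r-1)$-large. Join the
two witnessing families of tasks. Any solution $y$ of the joint family has
$\mu_y(K)<2\delta_{r-1}\le\delta_r$, a contradiction.

(N3): As $W$ is closed in $W'$, the value of $\mu_y$ does not change. Also
$2^{R-r}+j\le2^{R-r+j}$.

(N4): Let $e:W\cup W'\to N$ be random. Given $e\res(W\cap W')$, the maps $e\res W$
and $e\circ\pi$ are independent and have the same distribution. Their terms are
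$\hat e\res W$ and $\hat e\circ\pi$. So by the Cauchy--Schwarz inequality, the
amalgam has measure at least $\mu_y(K)^2$, for every $y$.

Finally, let a task $(L,\alpha,F)$ in $W$ and $2^{r-1}$ small tasks be given. The
former is small as a task in $L\cup\{\alpha\}$. Take a common solution $y$ with
$\mu_y(K)\ge\delta_r$. A random $e:W\to N$ fails to be injective with probability at
most $\sigma^2/N=\delta_0/2$. So the fulfilling part of $K$ has measure at least
$\delta_r/2\ge\delta_{r-1}$.
\end{proof}

\section{Uncountably many prescribed invariants}\label{sec:prescribed}

Assume CH. Let $|E|\le\aleph_1$. For $\epsilon\in E$ let $A_\epsilon\subseteq\omega$
be infinite, and let $\kappa_\epsilon$ be uncountable. Let $\cD$ be a set of pairs
$(B,\lambda)$, with $B\subseteq\omega$ and $\lambda=\lambda^{\aleph_0}$ infinite,
such that
\begin{equation}\label{eq:orth}
 A_\epsilon\cap B\text{ is finite whenever }(B,\lambda)\in\cD\text{ and }
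 \kappa_\epsilon>\lambda .
\end{equation}
Let $I$ be the disjoint union of sets $I_\epsilon$ of size $\kappa_\epsilon$, whose
elements have sort $A_\epsilon$. Let $\cI$ consist of the countable subsets of
$I\times\omega$ that have finite intersection with each of the sets
\[
 Z_{B,\lambda}=\bigcup_{\kappa_\epsilon>\lambda}I_\epsilon\times(A_\epsilon\cap B),
 \qquad(B,\lambda)\in\cD .
\]
By~\eqref{eq:orth}, $\cI$ contains each $\{\alpha\}\times\omega$.

\begin{Lem}\label{lem:pideal}
If $\cD$ is countable, then $\cI$ is a P-ideal. In general, its definition gives a
P-ideal after a finite support iteration of Hechler forcing of length $\omega_1$.
\end{Lem}

\begin{proof}
Let $X_k\in\cI$ for $k\in\omega$, and enumerate each $X_k$. For
$(B,\lambda)\in\cD$, let $h_{B,\lambda}(k)$ be least such that the first
$h_{B,\lambda}(k)$ elements of $X_k$ include $X_k\cap Z_{B,\lambda}$. Some $h$
eventually dominates all $h_{B,\lambda}$. This is clear for countable $\cD$. In the
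other case the enumerations, and hence all $h_{B,\lambda}$, lie in one intermediate
model. Remove the first $h(k)$ elements from $X_k$, and take the union of the
remainders.
\end{proof}

The iteration is ccc and has size $\aleph_1$, so it preserves CH and
$\lambda^{\aleph_0}=\lambda$. If $\cD$ is uncountable, we first force with it. Then
we force with $P$, using the norms of Section~\ref{sec:density}.

\begin{Lem}\label{lem:bounds}
$P$ forces the following.
\begin{enumerate}
\item $\ce_{A_\epsilon}\ge\kappa_\epsilon$ for all $\epsilon\in E$.
\item Let $(B,\lambda)\in\cD$. Assume that $f$, $g$ and strictly increasing
 sequences $l_i\le n_i$ are in the ground model, and that $[l_i,n_i]\subseteq B$,
 $T_{l_i}\le g(i)$ and $f(i)\le T_{n_i}^2$. Then $\ca_{f,g}\le\lambda$. In
 particular $\ca_B\le\lambda$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) is trivial for $\kappa_\epsilon=\aleph_1$. Otherwise use
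Lemmas~\ref{lem:lower} and~\ref{lem:density}.

(2) The set $J=\bigcup_{\kappa_\epsilon\le\lambda}I_\epsilon$ has size at most
$\lambda$. Let $\dot x$ name an element of $\prod_if(i)$. By
Theorem~\ref{thm:read}, some $q$ in the generic filter ${\le}n_i$-decides
$\dot x(i)$ for almost all $i$. Since $\supp(q)\cap Z_{B,\lambda}$ is finite, for
almost all $n\in B$ each $\alpha\in W^q_n\setminus J$ has $Y_\alpha(n)=\{0\}$.

So for almost all $i$, at most $\varphi(l_i)\le g(i)$ members of $\poss(q,n_i+1)$
agree with the generic sequences on $J$. Let $S(i)$ be the set of values that they
give to $\dot x(i)$. Then $\dot x(i)\in S(i)$ for almost all $i$. The slalom $S$ is
computed from $(\eta_\alpha)_{\alpha\in J}$ and two ground model parameters, namely
an enumeration of $\dom(q)\cap J$ and a real. There are only $\lambda$ such
parameters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wide}]
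By CH, $|E|\le\aleph_1$. Fix $\epsilon$, and ignore finitely many $i$. Let $l_i$ be
maximal with $T_{l_i}\le g_\epsilon(i)$, and let $n_i$ be minimal with
$f_\epsilon(i)\le T_{n_i}$. Then
\[
 g_\epsilon(i)<T_{l_i+1}<T_{l_i+2}^2\le T_{l_i+3}\le f_\epsilon(i),
\]
and both sequences increase strictly. Set $A_\epsilon=\{l_i+2:i\in\omega\}$ and
$B_\epsilon=\bigcup_i[l_i,n_i]$.

Consider the interval $[T_{n-1},T_{n+1})$. If $n\in A_\epsilon$, it is contained in
some $[g_\epsilon(i),f_\epsilon(i))$. If $n\in B_\zeta$, it meets some
$[g_\zeta(j),f_\zeta(j))$. So $A_\epsilon\cap B_\zeta$ is finite for
$\epsilon\ne\zeta$, and $\cD=\{(B_\epsilon,\kappa_\epsilon):\epsilon\in E\}$
satisfies~\eqref{eq:orth}. Lemma~\ref{lem:bounds} gives
\[
 \kappa_\epsilon\le\ce_{A_\epsilon}\le\ce_{f_\epsilon,g_\epsilon}
 \le\ca_{f_\epsilon,g_\epsilon}\le\kappa_\epsilon .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:easton}]
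Let $A$ and $B$ range over the infinite sets of the ground model. The two families
\[
 \{B:\ka(B)<\ka(A)\}\quad\text{and}\quad\{B:\ke(B)>\ke(A)\}
\]
are closed under finite unions, and none of their members almost contains $A$. So a
finite support product of Mathias--Prikry forcings adds, for each $A$, infinite sets
$C_A,C'_A\subseteq A$ that are almost disjoint from all members of the first and of
the second family, respectively.

Next add a Hechler real. It yields an interval partition $(J_i)_{i\in\omega}$ such
that each $C_A$ and each $C'_A$ meets almost all $J_i$. Assign to these $\aleph_1$
sets distinct members $x$ of an almost disjoint family, and intersect each set with
its $\bigcup_{i\in x}J_i$. So we can assume that all $C_A$ and $C'_A$ are pairwise
almost disjoint. This preparation is ccc and has size $\aleph_1$.

Let the $(A_\epsilon,\kappa_\epsilon)$ list all $(A,\ke(A))$ and all
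$(C_A,\ka(A))$. Let $\cD$ consist of all $(B,\ka(B))$ and all $(C'_B,\ke(B))$. If
$A\cap B$ is infinite, then
\[
 \ke(A)\le\ke(A\cap B)\le\ka(A\cap B)\le\ka(B).
\]
This is one case of~\eqref{eq:orth}. The other three hold by the choice of the new
sets. Now Lemma~\ref{lem:bounds} gives
\[
 \ke(A)\le\ce_A\le\ca_{C'_A}\le\ke(A),\qquad
 \ka(A)\le\ce_{C_A}\le\ca_A\le\ka(A).\qedhere
\]
\end{proof}

\section{Continuum many invariants}\label{sec:cont}

We prove Theorem~\ref{thm:cont}. As in~\cite{K,KS2,CKM}, the parameters are generic.
No new forcing is needed for this: we pass to a submodel of a $P$-extension.

Let $I$ be the disjoint union of $\mu$ and of sets $I_\epsilon$ of size
$\kappa_\epsilon$. We use the norms of Section~\ref{sec:density}, with
$A_\alpha=\omega$ for all $\alpha\in I$. Set $k_0=0$ and
$k_{j+1}=k_j+T_{k_j}^2+1$. For $X\subseteq I\times\omega$, let $\nu_j(X)$ be the
number of $\alpha$ such that $X$ meets $\{\alpha\}\times[k_j,k_{j+1})$. Let $\cI$
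consist of those $X$ for which all $\nu_j(X)$ are finite and
$\nu_j(X)/T_{k_j}\to0$.

This is a P-ideal. Given $X_i\in\cI$, remove a finite set from each, so that
$\nu_j(X_i)\le2^{-i}T_{k_j}$ for all $j$. The union of the remainders is in $\cI$.

In the extension $V[G]$, define for $\epsilon<\mu$
\[
 A^*_\epsilon=\{k_j+1+\eta_\epsilon(k_j):j\in\omega\}.
\]
These will be the sets of the theorem. Call a pair \emph{visible} if it is
$(\epsilon,k_j)$ with $\epsilon<\mu$, or $(\alpha,n)$ with $\alpha\in I_\epsilon$ and
$n\in A^*_\epsilon$. Let $\eta^*$ be the restriction of
$(\alpha,n)\mapsto\eta_\alpha(n)$ to the visible pairs.

Let $\mathbb B$ be the complete subalgebra of the completion of $P$ generated by the
truth values of the statements $\eta^*(\alpha,n)=v$. It inherits properness,
$\aleph_2$-cc and $\omega^\omega$-bounding from $P$. Its extension is $V[\eta^*]$,
and $\eta^*$ determines its generic filter.

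\begin{Lem}\label{lem:invisible}
Let $q\in P$ and $\epsilon<\mu$. Then $q$ forces: for almost all
$n\in A^*_\epsilon$, no pair $(\alpha,n)$ with $\alpha\in W^q_n\setminus I_\epsilon$
is visible.
\end{Lem}

\begin{proof}
No $n\in A^*_\epsilon$ is of the form $k_j$, so only indices $\alpha\notin\mu$
matter. Let $E_j$ be the set of $\zeta\ne\epsilon$ such that $\supp(q)$ meets
$I_\zeta\times[k_j,k_{j+1})$. Then $|E_j|\le T_{k_j}$ for almost all $j$.

Given $r\le q$, we can assume that $\dom(r)$ contains $\epsilon$ and includes all
$E_j$. For large $j$ we have $\epsilon\in W^r_{k_j}$. Remove those values at level
$k_j$ whose entry at $\epsilon$ equals the entry at some $\zeta\in E_j$. They have
density at most $1/T_{k_j}$. By Lemma~\ref{lem:density} we get a thinning of $r$,
and it forces the claim.
\end{proof}

In particular the $A^*_\epsilon$ are pairwise almost disjoint, so
$2^{\aleph_0}\ge\mu$ in $V[\eta^*]$. Conversely, $|P|=\mu$ and
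Theorem~\ref{thm:read}(1) give $2^{\aleph_0}\le\mu$.

By Lemma~\ref{lem:lower} for $J=I_\epsilon$, any $\lambda$ slaloms on $A^*_\epsilon$,
where $\aleph_1\le\lambda<\kappa_\epsilon$, are eventually avoided by some
$\eta_\alpha\res A^*_\epsilon$ with $\alpha\in I_\epsilon$. This function lies in
$V[\eta^*]$. So $\ce_{A^*_\epsilon}\ge\kappa_\epsilon$ holds there. The next lemma
completes the proof of Theorem~\ref{thm:cont}.

\begin{Lem}
$\ca_{A^*_\epsilon}\le\kappa_\epsilon$ in $V[\eta^*]$.
\end{Lem}

\begin{proof}
Let $\dot x$ be a $\mathbb B$-name for an element $x$ of $\prod_nT_n^2$, and let
$q\in G$ read it rapidly. Fix a large $n\in A^*_\epsilon$. Let
$t=s^\frown z\in\poss(q,n+1)$ be the possibility chosen by $G$. Let
$z'\in\val(q,n)$ agree with $z$ on $I_\epsilon$, and set $t'=s^\frown z'$.

Consider the conditions below $q\wedge t$ with $W_m=\emptyset$ for all $m\le n$.
They are dense below $q\wedge t$. Overwriting $t$ by $t'$ maps them isomorphically
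onto the corresponding conditions below $q\wedge t'$. This turns $G$ into a generic
filter $G'$ containing $q\wedge t'$. By Lemma~\ref{lem:invisible} only invisible
entries are changed. So $G'$ gives the same $\eta^*$, and hence the same $x$.
Therefore $q\wedge t'$ decides $\dot x(n)$ to be $x(n)$.

Now let $z'$ be the first element of $\val(q,n)$ that agrees with $\eta^*$ on
$I_\epsilon$. Let $S(n)$ be the set of values given to $\dot x(n)$ by the conditions
$q\wedge(s^\frown z')$ with $s\in\poss(q,n)$. Then $|S(n)|\le\varphi(n)\le T_n$, and
$x(n)\in S(n)$ for almost all $n\in A^*_\epsilon$. The slalom $S$ is computed from
$\eta^*$, an enumeration in $V$ of $\dom(q)\cap I_\epsilon$, and a real of $V$. There
are only $\kappa_\epsilon$ such parameters.
\end{proof}

\section{Separation is necessary}\label{sec:zfc}

This section takes place in ZFC. We begin with the usual probabilistic construction
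of an extractor, in its list decoding form (see~\cite{V}).

\begin{Lem}\label{lem:ext}
Let $a\ge5$ and $b\ge a^C$. There is a map $\Ext:b^a\times a^C\to b^4$ such that for
each $S\subseteq b^4$ with $|S|\le b$, fewer than $b$ many $v<b^a$ are
\emph{$S$-heavy}, i.e.\ satisfy $|\{w:\Ext(v,w)\in S\}|\ge a$.
\end{Lem}

\begin{proof}
It suffices to consider $|S|=b$. Choose $\Ext$ at random. A given $v$ is $S$-heavy
with probability at most $(a^C)^ab^{-3a}\le b^{-2a}$, independently for different
$v$. So the probability of failure is at most
$b^{4b}\cdot b^{ab}\cdot b^{-2ab}<1$.
\end{proof}

\begin{Lem}\label{lem:zfc}
Let $a\le b$ be sequences tending to infinity, let $C\ge2$, and assume
$\ca_{b^2,b}\le\lambda<\ce_{a^C,a}$. Then for each $k\ge1$:
\begin{enumerate}
\item $a(i)^k<b(i)$ for almost all $i$.
\item $\ca_{b^{a^k},b}\le\lambda$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Otherwise restrict to an infinite set on which $b\le a^k$. The hypothesis is
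preserved. By Facts~\ref{facts:basic}(3), a family $\cS$ of $\lambda$ slaloms of
width $b$ covers all sequences of $(k+1)$-tuples from $a^C$.

We choose $x_0,\dots,x_k\in\prod_ia(i)^C$ so that for each $j\le k+1$ and
$S\in\cS$:
\[
 \parbox{0.85\columnwidth}{For almost all $i$, at most $a(i)^{k-j}$ members of
 $S(i)$ begin with $(x_0(i),\dots,x_{j-1}(i))$.}
\]
This holds for $j=0$. Assume it for $j$. Let $S'(i)$ be the set of $w$ such that
more than $a(i)^{k-j-1}$ members of $S(i)$ begin with
$(x_0(i),\dots,x_{j-1}(i),w)$. Then $|S'(i)|\le a(i)$ for almost all $i$. As
$\lambda<\ce_{a^C,a}$, we can choose $x_j$ to avoid each $S'$ eventually. For
$j=k+1$ we conclude that no $S\in\cS$ covers $(x_0,\dots,x_k)$, a contradiction.

(2) By (1) we can assume that Lemma~\ref{lem:ext} applies at each coordinate $i$,
giving $\Ext_i$. Let $\cS$ witness $\ca_{b^4,b}\le\lambda$. For $S\in\cS$, let
$S^*(i)$ be the set of $S(i)$-heavy elements. We claim that the $S^*$ witness
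$\ca_{b^a,b}\le\lambda$.

Otherwise some $v$ satisfies $v(i)\notin S^*(i)$ infinitely often, for each $S$. For
these $i$ let $S'(i)=\{w:\Ext_i(v(i),w)\in S(i)\}$, and let $S'(i)$ be empty for the
other $i$. Each $S'$ is an $(a^C,a)$-slalom, so some $x$ avoids each of them
eventually. Then no $S\in\cS$ covers $i\mapsto\Ext_i(v(i),x(i))$, a contradiction.

This proves the case $k=1$. The sequence $b'=b^a$ again satisfies the hypothesis,
since $\ca_{b'^2,b'}\le\ca_{b'^2,b}=\ca_{b',b}\le\lambda$. So induction and
Facts~\ref{facts:basic}(3) give the general case.
\end{proof}

\begin{Cor}\label{cor:nec}
Let $(f',g')$ and $(f_j,g_j)$, $j<n$, be polynomial pairs with
$\ca_{f',g'}<\ce_{f_j,g_j}$ for all $j$. Then
$\ran(g')\lhd\bigcup_{j<n}\ran(g_j)$.
\end{Cor}

\begin{proof}
This is trivial for $n=0$. Otherwise let $U$ be the union, let
$\lambda=\ca_{f',g'}$, and choose $C$ with $f_j\le g_j^C$ for all $j$. The pair
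$(u^C,u)_{u\in U}$ and all its restrictions have $\ce>\lambda$.

Assume that for some $k$, infinitely many $b(i)\in\ran(g')$ violate~\eqref{eq:sep}.
Let $a(i)\le b(i)<c(i)$ be the neighbors in $U$. We can assume that the three
sequences increase strictly. Lemma~\ref{lem:zfc} applies to $a$ and $b$. By its
first part, the violation is $c(i)\le b(i)^{a(i)^k}$ for almost all $i$. By its
second part,
\[
 \ce_{c^C,c}\le\ca_{c^C,c}\le\ca_{b^{a^{k+1}},b}\le\lambda,
\]
a contradiction.
\end{proof}

As $\lhd$ is absolute, this proves Theorem~\ref{thm:poly}(1) and one direction of
Theorem~\ref{thm:two}.

\section{Two invariants}\label{sec:two}

For the other direction of Theorem~\ref{thm:two} we iterate the forcing $P$ with a
single index. Call a forcing \emph{$(f,g)$-bounding} if each element of
$\prod_nf(n)$ in the extension is covered by an $(f,g)$-slalom of the ground model.
We use the following case of a preservation theorem of Shelah
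(\cite[Appendix]{Sh326}, \cite[Chapter~VI, \S2]{Sh}; see
also~\cite[7.2.19]{BJ}).

\begin{Thm}\label{thm:pres}
Let $f_*,g_*$ be nondecreasing with $g_*(n)>n$, and assume that $f_*$ eventually
dominates each power of $g_*$. Consider a countable support iteration of proper,
$\omega^\omega$-bounding forcings that are $(f_*^{g_*^k},g_*^{1/k})$-bounding for all
$k\ge1$. Then the limit is $(f_*,g_*)$-bounding.
\end{Thm}

Assume $B\lhd A$, where $A=\ran(g)$ and $B=\ran(g')$. We first force CH. After we
discard finitely many elements, $A$ and $B$ are disjoint, $\min(A)\ge3$, and the two
sets split into finite nonempty blocks
\[
 A_{-1}<B_0<A_0<B_1<A_1<\cdots .
\]
Set $a_n=\max(A_{n-1})$, $b_n=\max(B_n)$ and $c_n=\min(A_n)$. Having discarded
enough, we find nondecreasing $j_n\ge1$ that tend to infinity, such that
$k_n=4j_n(j_n+2)$ satisfies
\[
 a_n^{k_n}<\min(B_n)\qquad\text{and}\qquad b_n^{a_n^{k_n}}<c_n .
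\]
Let $I$ have one element, with $Y(n)=\prod_{c\in A_n}c^2$, and let $\cI$ consist of
all countable sets. Define
\[
 \varphi(n)=\prod_{a\in A,\ a\le a_n}a^2,\qquad g_*(n)=\varphi(n)^{j_n},\qquad
 f_*(n)=b_n^4,\qquad \bB(n)=f_*(n)^{g_*(n)^{j_n}} .
\]
Then $9\le\varphi(n)\le a_n^4$, so $g_*(n)^{j_n+2}\le a_n^{k_n}$. Hence $f_*$ and
$g_*$ are as in Theorem~\ref{thm:pres}, and
\begin{equation}\label{eq:cn}
 \bB(n)^{g_*(n)+2}\le b_n^{g_*(n)^{j_n+2}}<c_n .
\end{equation}
For nonempty $K\subseteq Y_W(n)$ set
\[
 \nor K=\max\bigl(0,\ g_*(n)+\log_{\bB(n)}(|K|/|Y_W(n)|)\bigr).
\]
Assumption~\ref{asm} is immediate. Note that in (N4) necessarily $W=W'$.

So in any model, the resulting $P$ is proper and $\omega^\omega$-bounding. For each
$k$ and almost all $n$ we have $f_*(n)^{g_*(n)^k}\le\bB(n)$ and
$\varphi(n)\le g_*(n)^{1/k}$. By Theorem~\ref{thm:read}(2), $P$ is therefore
$(f_*^{g_*^k},g_*^{1/k})$-bounding.

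Let $S$ be a $(g^2,g)$-slalom of the ground model. The elements of $Y(n)$ that meet
$S$ somewhere have density at most $2/c_n$. By~\eqref{eq:cn} this is at most half
the density of any set of positive norm. So we can remove them at almost all levels.
Hence the generic real eventually avoids $S$.

Iterate $P$ with countable support for $\omega_2$ steps. The iterands are proper and
have size continuum. So cardinals are preserved, and any $\aleph_1$ slaloms appear at
an intermediate stage. Hence $\ce_{f,g}\ge\ce_{g^2,g}\ge\aleph_2$ in the final model.

On the other hand, the iteration is $(f_*,g_*)$-bounding. Since
$\prod_{b\in B_n}b^2\le f_*(n)$ and $g_*(n)\le\min(B_n)$, the ground model
$(g'^2,g')$-slaloms still cover. So $\ca_{f',g'}=\ca_{g'^2,g'}=\aleph_1$. This proves
Theorem~\ref{thm:two}.

\section{Countably many polynomial invariants}\label{sec:poly}

\begin{proof}[Proof of Theorem~\ref{thm:poly}(2)]
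Let $P$ be the forcing given by Section~\ref{sec:slalom}. It is proper,
$\aleph_2$-cc and $\omega^\omega$-bounding. Fix $\epsilon$, and write $g=g_\epsilon$.
Since
\[
 \ce_{g^2,g}\le\ce_{f_\epsilon,g}\le\ca_{f_\epsilon,g}=\ca_{g^2,g},
\]
it is enough to treat the pair $(b^2,b)_{b\in A_\epsilon}$. The sets $A_\epsilon(n)$
cover almost all of $A_\epsilon$.

\smallskip\noindent{\bf There is no small $\exists$-cover:}
Let $\cS(n)$ consist of the sets
\[
 \Bigl\{y\in\prod_{c\in A_\epsilon(n)}c^2:\ y(c)\in S(c)\text{ for some }c\Bigr\},
 \quad\text{where }|S(c)|\le c\text{ for all }c.
\]
By Lemma~\ref{lem:array}, applied to avoid tasks, each point index of type $\epsilon$
evades $\cS$. So Lemma~\ref{lem:lower} gives $\ce_{g^2,g}\ge\kappa_\epsilon$.

\smallskip\noindent{\bf The generic slaloms form a $\forall$-cover:}
Let $\dot x$ name an element of $\prod_{b\in A_\epsilon}b^2$. Below any condition,
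take a $q$ that reads $(\dot x\res A_\epsilon(n))_{n\in\omega}$ rapidly. The set
\[
 J=\{\alpha\in\dom(q):\kappa_\alpha\le\kappa_\epsilon\}
\]
is countable and closed. Let $\beta$ be the slalom index of type $\epsilon$ given
by~\eqref{eq:rule}. Then $\beta\notin\dom(q)$, since otherwise $\beta\prec\beta$. By
Lemma~\ref{lem:domain} there is an $r\le q$ with domain $\dom(q)\cup\{\beta\}$.

For almost all $n$ we have $W^r_n=W^q_n\cup\{\beta\}$. Each $s\in\poss(q,n)$ gives a
function $F_s$ on $Y_{W^q_n}(n)$ that computes $\dot x\res A_\epsilon(n)$ on
$K^q_n$. Then $(W^q_n,\beta,F_s)$ is a catch task in $W^r_n$. By
Lemma~\ref{lem:array}, fulfilling all these tasks costs at most $\varphi(n)$. The
resulting thinning of $r$ forces that the generic slalom at $\beta$ contains
$\dot x(b)$ for almost all $b\in A_\epsilon$. There are only $\kappa_\epsilon$ slalom
indices of type $\epsilon$, so $\ca_{g^2,g}\le\kappa_\epsilon$.
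\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}(3)]
Assume the condition of (1). For each $m$ choose $h(m)>m$ with
$\Sep(m,\exp_4(m),h(m))$. Let $X$ meet each $A_\epsilon$ in an infinite set, and let
it miss $[m,h(m))$ for infinitely many $m$. Separation is preserved when both sets
shrink. So for each such $m$ and each $n\le m$, the restricted pairs satisfy
$\Sep(n,\exp_4(m),m)$. By (2), $X$ is good. These $X$ form a comeager set. In
particular there is one such $X$ whose complement is in this set as well.

Conversely, assume that the condition fails for $n$ and $k$. Then for some
$\epsilon<n$, infinitely many $b\in A_\epsilon$ violate~\eqref{eq:sep} for
$U=U_{\epsilon,n}$. In particular $U$ is nonempty, hence infinite. A violation
survives the restriction to $X$ if $X$ contains $b$ and its neighbors $a\le b<c$ in
$U$. Comeager many $X$ contain infinitely many such triples. By (1), these $X$ are
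not good.
\end{proof}

\end{document}
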